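\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\F{\mathbb{F}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fe{\mathfrak{e}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\tn{\widetilde{\mathfrak{n}}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\def\pr{\noindent{\bf Proof.}\quad}
\def\fin{\hfill$\square$\medskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Pascal tables and character degrees]
{Pascal tables and $p$-groups with few character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degree, derived length, $p$-group, filiform Lie algebra}
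\subjclass[2020]{20C15, 20D15, 17B30}

\begin{abstract}
By Taketa's theorem, the derived length of a finite $p$-group is at most the
number of its irreducible character degrees. For every prime $p\geq 7$ we
construct a $p$-group for which both numbers equal $4$. For every $d$ we
construct $p$-groups of derived length $d$ with at most $3\cdot 2^{(d-1)/2}$
degrees, roughly the square root of the number in the classical examples.
The first construction uses one of the binomial solutions of the cocycle equation
of the filiform Lie algebra $\fm_0$.
\end{abstract}
\maketitle

\section*{Introduction}

For a finite solvable group $G$, write $\dl(G)$ for the derived length and
$\cd(G)$ for the set of degrees of the irreducible complex characters.
K.~Taketa \cite{Tak} showed that
$$\dl(G)\leq|\cd(G)|$$
for monomial groups, and so for $p$-groups. D.~Gluck \cite{Glu} obtained
$\dl(G)\leq 2|\cd(G)|$ for all solvable groups. Following I.~M.~Isaacs, one
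expects a bound of the form
\begin{equation}\label{log}
\dl(G)\leq C_1\log_2|\cd(G)|+C_2,
\end{equation}
see \cite{Kel1} and \cite{Mor}. T.~M.~Keller \cite{Kel3} proved such a bound
for the derived length of $G$ modulo its Fitting subgroup, so the difficulty
lies with $p$-groups. For normally monomial $p$-groups of maximal class, the
slope of Taketa's bound was halved in \cite{KRT}.

This article is about the opposite direction: how few degrees can a $p$-group
of given derived length have? The first question is whether Taketa's
inequality can be an equality beyond derived length $3$. There are solvable
groups with $\dl(G)=|\cd(G)|=4$ or $5$, see \cite{DL} and \cite{IK}, but they
are not nilpotent. To our knowledge it has remained open whether a $p$-group
can have derived length $4$ and only four degrees; compare \cite{Sla} and
\cite{Mor}. The second question is asymptotic. In the families of $p$-groups
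known to us, such as the Sylow subgroups of symmetric and classical groups or
the groups of Kov\'acs and Leedham-Green \cite{KLG}, derived length $d$ requires
at least a constant times $2^d$ degrees. These examples leave open whether
(\ref{log}) holds for $p$-groups with $C_1=1$.

Our first construction draws on the work of A.~Fialowski and F.~Wagemann \cite{FW} on
deformations of the filiform Lie algebra $\fm_0$. They treat a cocycle as a
table of numbers obeying Pascal's rule, and solve that rule by binomial
coefficients, starting from a last non-zero column. We observe in section 1
that a table of this shape forces a whole range of characters to have one and
the same degree. In weight zero, almost all of these tables are obstructed by
their Massey squares. In section 2 we
cut a table off before the obstruction appears and twist by a field
automorphism. In section 3 we obtain a similar effect on degrees from vector valued tables, for
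which the Jacobi identity holds automatically. Section 4 provides an extension
which lets us place a second Lie algebra on top of the result at little cost,
and section 5 puts the pieces together. We obtain

\begin{theo}\label{main}
\begin{itemize}
\item[(a)] For every prime $p\geq 7$ there is a group $G$ of order $p^{7p}$ with
$$\dl(G)=4\qquad\text{and}\qquad \cd(G)=\{1,\,p,\,p^{p},\,p^{3p}\}.$$
\item[(b)] For every $d\geq 2$ and all primes $p$ which are sufficiently large
in terms of $d$, there is a finite group $G$ of exponent $p$ with
$$\dl(G)=d\qquad\text{and}\qquad |\cd(G)|\leq 3\cdot 2^{(d-1)/2}.$$
\end{itemize}
\end{theo}

The groups in (b) satisfy $\dl(G)>2\log_2|\cd(G)|-3$. Hence (\ref{log}) fails
for $p$-groups whenever $C_1<2$, whatever the constant $C_2$. On the way we
show that every group of exponent $p$ and class $c\leq p/2$ embeds in a
normally monomial $p$-group with at most $c$ degrees (Theorem \ref{embed}).

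We do not decide whether (\ref{log}) holds for some $C_1$. Nor do we know
whether (a) is true for $p\leq 5$, whether (b) is true for a fixed prime, or
whether there is a $p$-group with $\dl(G)=|\cd(G)|=5$.

Several of our tools are classical. Extending a group over a finite field by
field automorphisms is a standard source of examples in this subject, see
\cite{IK} and \cite{DL}. The vector valued tables form a truncation of the
coinduced algebra which underlies the Kaloujnine--Krasner embedding for Lie
algebras, see \cite{Bla} and \cite{PRS}. The extension in section 4 is a
truncated Magnus embedding, see \cite{Shm}.

\section{Cocycle tables and character degrees}

\para{1.1} The Lie algebra $\fm_0$ has a basis $e_1,e_2,\ldots$ with
$[e_1,e_i]=e_{i+1}$ for $i\geq2$. If one adds brackets
$[e_i,e_j]=a_{i,j}e_{i+j}$ for $i,j\geq 2$, the Jacobi identities involving
$e_1$ become Pascal's rule
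\begin{equation}\label{pascal}
a_{i,j}=a_{i+1,j}+a_{i,j+1}.
\end{equation}
The {\it $m$-family} of \cite{FW} is the antisymmetric solution with
$$a_{m-r,k}=(-1)^r\binom{k-m-1}{r}\qquad(0\leq r\leq m-2,\ k>m),$$
and with $a_{i,j}=0$ when $i,j\leq m$ or $i,j>m$.

Two features of this table matter to us. The span $\fa$ of the $e_k$ with
$k>m$ is abelian. And in characteristic zero, for $n>2m$, each of
$e_1,\ldots,e_m$ sends some element of $\fa$ to $e_n$. We give this
configuration a name. Let $\fa\subset\fb$ be ideals of a Lie algebra $\fn$ with
$[\fb,\fb]\subset\fa$. We call the pair $(\fa,\fb)$ {\it divisible} in $\fn$ if
\begin{equation}\label{div}
[\fb,\fb]\subset[y,\fa]+[\fa,\fa]\qquad\text{for every }y\in\fn\setminus\fa .
\end{equation}

\para{1.2} We pass to groups by the Lazard correspondence
\cite[Chapters 9 and 10]{Khu}. Let $\fg$ be a finite nilpotent Lie algebra over
$\F_p$ of class less than $p$. The Baker--Campbell--Hausdorff formula turns it
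into a group $\exp\fg$ of exponent $p$. Every finite group of exponent $p$ and
class less than $p$ arises in this way. Subalgebras correspond to subgroups,
ideals to normal subgroups, and brackets of ideals to commutator subgroups.
In particular the class and the derived length are preserved. Conjugation by
$\exp y$ is the automorphism $\exp(\ad y)$.

If $\fa$ is an ideal of $\fg$, then $\exp\fa$ modulo its derived subgroup is
the additive group of $\fa/[\fa,\fa]$. So the linear characters of $\exp\fa$
are the functions
$$\lambda_f(\exp a)=\zeta^{f(a)},$$
where $\zeta$ is a fixed primitive $p$th root of unity and $f$ is a linear form
on $\fa$ vanishing on $[\fa,\fa]$.

\begin{lem}\label{inertia}
The inertia group of $\lambda_f$ in $\exp\fg$ is $\exp\fs_f$, where
$$\fs_f=\{y\in\fg: f([y,\fa])=0\}$$
is a subalgebra containing $\fa$. Suppose that $\fn\supset\fb\supset\fa$ are
ideals of $\fg$, that $(\fa,\fb)$ is divisible in $\fn$, and that $f$ does not
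vanish on $[\fb,\fb]$. Then $\fs_f\cap\fn=\fa$.
\end{lem}

\pr The subspace $\fs_f$ is the stabilizer of $f$ in the $\fg$-module $\fa^*$,
hence a subalgebra. The operator $\exp(\ad y)-1$ is the product of $\ad y$ and
a unipotent polynomial in $\ad y$. It therefore maps $\fa$ onto $[y,\fa]$,
which gives the first claim. If $y\in\fs_f\cap\fn$ were outside $\fa$, then $f$
would vanish on $[\fb,\fb]$ by (\ref{div}).\fin

\para{1.3} We need three facts from character theory \cite[(6.15), (6.11),
(11.22) with (6.17)]{Isa}. Irreducible degrees divide the index of any abelian
normal subgroup. An irreducible character lying over a character $\lambda$ of a
normal subgroup $A$ is induced from an irreducible character, lying over
$\lambda$, of the inertia group $I$ of $\lambda$. If $\lambda$ is linear and
$I/A$ is cyclic, then every irreducible character of $I$ over $\lambda$ is
linear.

\begin{prop}\label{degrees}
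Let $G$ be a finite $p$-group with normal subgroups
$G_0\geq G_1\geq\cdots\geq G_T$, where $G_T$ is abelian and $G_{t-1}'\leq G_t$
for $1\leq t\leq T$. Let $\epsilon\in\{0,1\}$. Suppose that, for
$1\leq t\leq T$, every linear character of $G_t$ which is non-trivial on
$G_{t-1}'$ has an inertia group $I$ with $|I:G_t|\leq p^{\epsilon}$. Then every
element of $\cd(G)$ either divides $|G:G_0|$, or equals $|G:G_t|$ or
$|G:G_t|/p^{\epsilon}$ for some $t\geq 1$.
\end{prop}

\pr Let $\chi$ be irreducible, and let $t$ be minimal with $G_t'\leq\ker\chi$.
If $t=0$, then $\chi$ is a character of $G/G_0'$, in which $G_0/G_0'$ is abelian
and normal. So $\chi(1)$ divides $|G:G_0|$.

If $t\geq1$, the restriction of $\chi$ to $G_t$ is a sum of linear characters.
One of them, say $\lambda$, is non-trivial on $G_{t-1}'$. Its inertia group $I$
is cyclic modulo $G_t$. Thus $\chi$ is induced from a linear character of $I$,
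and $\chi(1)=|G:I|$.\fin

\section{Derived length four with four degrees}

Let $p\geq7$, let $q=p^p$ and let $K=\F_q$. Denote by $\sigma$ the Frobenius
automorphism of $K$, which has order $p$, and by $\Tr:K\to\F_p$ the trace.

\para{2.1} We take the $3$-family and discard all $e_n$ with $n>7$. What is
left of the table, with $i$ as column index and $j$ as row index, is

\begin{center}
\medskip
\begin{tabular}{|c||c|c|}\hline
    & $2$  & $3$ \\ \hline\hline
$3$ & $0$  &     \\ \hline
$4$ & $0$  & $1$ \\ \hline
$5$ & $-1$ &     \\ \hline
\end{tabular}
\medskip
\end{center}

\noindent So let $\fn$ be the $K$-space with basis $e_1,\ldots,e_7$ and non-zero
brackets
$$[e_1,e_i]=e_{i+1}\quad(2\leq i\leq6),\qquad [e_3,e_4]=e_7,\qquad
[e_2,e_5]=-e_7 .$$
The Jacobi identities involving $e_1$ hold by (\ref{pascal}). The others hold
because $e_7$ is central. The algebra $\fn$ is graded by $\deg e_i=i$ and has
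class $6<p$. Put
$$\fa_1=\langle e_2,\ldots,e_7\rangle_K,\qquad
\fa_2=\langle e_4,\ldots,e_7\rangle_K .$$
Then $[\fn,\fn]=\langle e_3,\ldots,e_7\rangle_K$ and $[\fa_1,\fa_1]=Ke_7$, while
$\fa_2$ is abelian.

Both pairs $(\fa_1,\fn)$ and $(\fa_2,\fa_1)$ are divisible in $\fn$. Indeed,
let $y=\sum\alpha_ie_i$. If $\alpha_1\neq0$, then
$[y,\fa_1]+Ke_7=[\fn,\fn]$. If $y\notin\fa_2$ and $i\leq3$ is the least index
with $\alpha_i\neq0$, then $[y,Ke_{7-i}]=Ke_7$.

\para{2.2} Regard $\fn$ as a Lie algebra over $\F_p$ and put $Q=\exp\fn$. The
map $\sigma$, applied to the coordinates, is an automorphism of $Q$. The
$e_1$-coordinate is a surjective homomorphism $\xi:Q\to(K,+)$ with kernel
$\exp\fa_1$. Since the trace is $\sigma$-invariant,
$$Q\rtimes\langle\sigma\rangle\longrightarrow\F_p,\qquad
g\sigma^i\longmapsto\Tr\xi(g)-i$$
is a homomorphism. We define $G$ to be its kernel, a group of order $q^7$, and
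we consider the normal subgroups
$$G_0=G\cap Q,\qquad G_1=\exp\fa_1,\qquad G_2=\exp\fa_2 .$$
Their indices in $G$ are $p$, $q$ and $q^3$.

The reason for passing to this kernel is the following. Let $h=g\sigma^i$ be an
element of $G\setminus G_0$, so that $i\neq0$ in $\F_p$. Then
$h^p=g\,\sigma^i(g)\cdots\sigma^{(p-1)i}(g)$, and hence
$\xi(h^p)=\Tr\xi(g)=i\neq0$. Thus
\begin{equation}\label{power}
h^p\in Q\setminus G_1\qquad\text{for every }h\in G\setminus G_0 .
\end{equation}

\para{2.3} Let $t\in\{1,2\}$, and let $\lambda$ be a linear character of $G_t$
which is non-trivial on $G_{t-1}'$. Note that $G_0'\leq Q'$. By {\bf 2.1} and
Lemma \ref{inertia}, no element of $Q\setminus G_t$ fixes $\lambda$. If an
element $h\in G\setminus G_0$ fixed $\lambda$, so would $h^p$, which
(\ref{power}) excludes. Hence the inertia group of $\lambda$ in $G$ is $G_t$.
Proposition \ref{degrees} with $\epsilon=0$ gives
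\begin{equation}\label{four}
\cd(G)\subset\{1,\,p,\,q,\,q^3\}.
\end{equation}

\para{2.4} It remains to bound the derived length from below. Choose
$h=g\sigma\in G$. It acts on $Q/Q'=Ke_1\oplus Ke_2$ as $\sigma$ does. The image
of $G_0$ in $Q/Q'$ is $K_0e_1\oplus Ke_2$, where $K_0=\ker\Tr$. The space $K_0$
has $p^{p-1}>p$ elements, so $\sigma$ does not fix it pointwise. Taking
commutators of $h$ with elements of $G_0$, we find in $G'$ two elements
$$x=\exp(\alpha e_1+\cdots),\qquad y=\exp(\beta e_2+\cdots),\qquad
\alpha\beta\neq0 .$$
Here and below, the dots stand for terms of higher degree. The leading term of
a group commutator is the bracket of the leading terms. So $G''$ contains
$$[x,y]=\exp(\alpha\beta e_3+\cdots)\qquad\text{and}\qquad
[x,[x,y]]=\exp(\alpha^2\beta e_4+\cdots).$$
The commutator of these two is $\exp(\alpha^3\beta^2e_7)\neq1$, and it lies in
$G'''$. Thus $\dl(G)\geq4$. By Taketa's inequality and (\ref{four}), we get
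$4\leq\dl(G)\leq|\cd(G)|\leq4$. This proves part (a) of Theorem \ref{main}:

\begin{prop}
The group $G$ has order $p^{7p}$, derived length $4$ and character degrees
$1$, $p$, $p^p$ and $p^{3p}$.
\end{prop}

\section{Vector valued tables}

For $m\geq3$ the $m$-family cannot be continued indefinitely in weight zero,
because its Massey square does not vanish \cite[section 5.1]{FW}. We now show
that divisibility can always be arranged if one is willing to enlarge the
homogeneous components. All Lie algebras in this section are finite
dimensional over $\F_p$, with $p$ odd.

\para{3.0} Fix a nilpotent Lie algebra $\fp$, possibly zero. A
{\it $\fp$-algebra} is a Lie algebra $\fn$ on which $\fp$ acts by nilpotent
derivations. A {\it filtration of length $w$} on $\fn$ is a chain of
$\fp$-stable subspaces
$$\fn=\fn_1\supset\fn_2\supset\cdots\supset\fn_w=0,\qquad
[\fn_i,\fn_j]\subset\fn_{i+j},$$
where $\fn_i=0$ for $i\geq w$. An element of $\fn_j\setminus\fn_{j+1}$ has
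{\it weight} $j$. We call the filtration {\it strict from $t$} if
$$[\fn_i,\fn_j]\subset\fn_{i+j+1}\qquad\text{for all }i,j\geq t .$$
We say that it satisfies $(D_s)$ if the pair $(\fn_{s+1},\fn_s)$ is divisible
in $\fn$.

In {\bf 3.1}--{\bf 3.4} we fix $t\geq1$ and a $\fp$-algebra $\fn$ with a
filtration of length $w$ which is strict from $t$ and satisfies $(D_s)$ for
$1\leq s<t$. We write $\fa=\fn_{t+1}$. Our aim is to add $(D_t)$.

\para{3.1} Let $U$ be the enveloping algebra of $\fn$. For $k\geq0$, let $U_k$
be the span of the products $y_1\cdots y_r$, $r\geq0$, whose factors have
weights adding up to at least $k$. We write
$\Delta u=\sum u_{(1)}\otimes u_{(2)}$ for the coproduct, and $u\cdot a$ for the
adjoint action of $U$ on $\fa$. For $n>t$, let $\fh_n$ be the space of linear
maps $\phi:U\to\fa$ such that
$$\phi(au)=[a,\phi(u)]\quad(a\in\fa,\ u\in U),\qquad
\phi(U_k)\subset\fn_{n+k}\quad(k\geq0).$$
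Put $\fh=\fh_{t+1}$. We call the elements of $\fh$ {\it tables}. Every table
vanishes on $U_w$, so $\fh\subset\Hom(U/U_w,\fa)$. In particular
\begin{equation}\label{dim}
\dim\fh\leq(1+\dim\fn)^{w+1}.
\end{equation}
For $\phi,\psi\in\fh$ and $y\in\fn$, define
$$[\phi,\psi](u)=\sum[\phi(u_{(1)}),\psi(u_{(2)})],\qquad
(y\phi)(u)=\phi(uy).$$
Both maps are again $\fa$-linear, the first by the Jacobi identity in $\fa$.
The coproduct is coassociative and cocommutative, so the first formula is a Lie
bracket. The second is an action of $\fn$, and it is an action by derivations
because
$$\Delta(uy)=\sum u_{(1)}y\otimes u_{(2)}+\sum u_{(1)}\otimes u_{(2)}y .$$
On the powers of a single element $y$, the bracket reads
$$[\phi,\psi](y^n)=\sum_i\binom ni[\phi(y^i),\psi(y^{n-i})],$$
and the derivation property is Pascal's rule once more.

We have $U_k\fn_j\subset U_{k+j}$ and
$\Delta U_k\subset\sum_l U_l\otimes U_{k-l}$. Together with strictness, this
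gives
\begin{equation}\label{filt}
\fn_j\,\fh_n\subset\fh_{n+j},\qquad[\fh_i,\fh_n]\subset\fh_{i+n+1}\qquad
(j\geq1,\ i,n>t).
\end{equation}

\para{3.2} As in the scalar case, a table is obtained by prescribing one
boundary row and shifting. This yields the property we are after.

\begin{lem}\label{onto}
If $y\in\fn$ has weight $j\leq t$, then $y\,\fh_{t+1}=\fh_{t+1+j}$.
\end{lem}

\pr Choose a basis of $\fn$ which contains $y$ and a basis of each $\fn_i$.
Order it so that the elements of $\fa$ come first and $y$ comes last. By the
Poincar\'e--Birkhoff--Witt theorem, $U_k$ is spanned by the ordered monomials
of weight at least $k$. Moreover, $U$ is a free left $U(\fa)$-module on the
ordered monomials in the basis elements outside $\fa$. These are the monomials
$\mu y^b$, where $b\geq0$ and $\mu$ does not involve $y$.

An $\fa$-linear map $\phi:U\to\fa$ may therefore be prescribed freely on the
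$\mu y^b$. It lies in $\fh_n$ if and only if
$$\phi(\mu y^b)\in\fn_{n+|\mu|+bj}\qquad\text{for all }\mu\text{ and }b,$$
where $|\mu|$ is the weight of $\mu$. Given $\psi\in\fh_{t+1+j}$, put
$$\phi(\mu)=0,\qquad\phi(\mu y^{b+1})=\psi(\mu y^b)\quad(b\geq0).$$
Then $\phi\in\fh_{t+1}$ and $y\phi=\psi$. The other inclusion is part of
(\ref{filt}).\fin

\para{3.3} Next we glue $\fh$ to $\fn$ along $\fa$. Define $\iota:\fa\to\fh$ by
$$\iota(a)(u)=u\cdot a .$$
This is an $\fn$-equivariant homomorphism of Lie algebras. Since
$\iota(a)(1)=a$, it is injective, and $\iota(a)\in\fh_n$ if and only if
$a\in\fn_n$. For $a\in\fa$, the identity $ua=\sum(u_{(1)}\cdot a)\,u_{(2)}$ in
$U$ shows that
$$a\phi=[\iota(a),\phi].$$
Consequently the elements $a-\iota(a)$, $a\in\fa$, form an ideal of the
semidirect product $\fn\ltimes\fh$. Let $\tn$ be the quotient by this ideal. It
contains $\fn$ as a subalgebra and $\fh$ as an ideal, with
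$$\tn=\fn+\fh,\qquad\fn\cap\fh=\fa .$$

The algebra $\fp$ acts on $\fh$ by $(x\phi)(u)=x(\phi(u))-\phi(xu)$, where $xu$
denotes the induced action by derivations on $U$. This action is nilpotent,
because $\fh$ is a $\fp$-submodule of $\Hom(U/U_w,\fa)$. The bracket of $\fh$,
the action of $\fn$ and the map $\iota$ are all $\fp$-equivariant. So $\tn$ is
a $\fp$-algebra. Put
$$\tn_i=\fn_i+\fh\quad(i\leq t),\qquad\tn_i=\fh_i\quad(i>t).$$
By (\ref{filt}), this is a filtration of length $w$ which is strict from $t+1$.
It satisfies $\fn\cap\tn_i=\fn_i$ for all $i$.

\para{3.4} Let us check $(D_s)$ in $\tn$ for $1\leq s\leq t$. By (\ref{filt}),
\begin{equation}\label{comm}
[\tn_s,\tn_s]\subset[\fn_s,\fn_s]+\fh_{t+1+s}.
\end{equation}
Take $y\in\tn\setminus\tn_{s+1}$ and put
$$W=[y,\tn_{s+1}]+[\tn_{s+1},\tn_{s+1}].$$
The space $W$ does not change if we add to $y$ an element of
$\fh\subset\tn_{s+1}$. We may thus assume that $y\in\fn$, and then $y$ has
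weight $j\leq s$. By Lemma \ref{onto}, $W$ contains
$\fh_{t+1+j}\supset\fh_{t+1+s}$.

If $s<t$, then $W$ contains $[\fn_s,\fn_s]$, since $(D_s)$ holds in $\fn$. If
$s=t$, strictness gives
$$[\fn_t,\fn_t]\subset\fn_{2t+1}\subset\fh_{2t+1}\subset W .$$
In both cases $W$ contains the right hand side of (\ref{comm}). Hence $\tn$
satisfies $(D_1),\ldots,(D_t)$, and the construction can be repeated with $t+1$
in place of $t$.

\para{3.5} Now let $\fr$ be a nilpotent $\fp$-algebra of class at most $c$, with
lower central series $\gamma_1(\fr)\supset\gamma_2(\fr)\supset\cdots$. Put
$$\fr_i=\gamma_{\lfloor i/2\rfloor+1}(\fr).$$
This filtration has length $2c$. It is strict from $1$, because
$\lfloor i/2\rfloor+\lfloor j/2\rfloor+1\geq\lfloor(i+j+1)/2\rfloor$. Apply
{\bf 3.1}--{\bf 3.4} for $t=1,\ldots,c-1$ in turn. No step changes the quotient
by the second term of the filtration, and the growth of the dimension is
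controlled by (\ref{dim}). We arrive at

\begin{prop}\label{hull}
Every nilpotent $\fp$-algebra $\fr$ of class at most $c$ is a $\fp$-subalgebra
of a $\fp$-algebra $\fn$ with a filtration of length $2c$ such that
\begin{itemize}
\item[(1)] $(\fn_{t+1},\fn_t)$ is divisible in $\fn$ for $1\leq t\leq c-1$, and
$\fn_c$ is abelian;
\item[(2)] the inclusion induces an isomorphism $\fr/[\fr,\fr]\to\fn/\fn_2$;
\item[(3)] $\dim\fn$ is bounded in terms of $\dim\fr$ and $c$ only.
\end{itemize}
\end{prop}

A group is {\it normally monomial} if each irreducible character is induced
from a linear character of a normal subgroup. The case $\fp=0$ of the
proposition already gives

\begin{theo}\label{embed}
Every finite group of exponent $p$ and class $c\leq p/2$ is a subgroup of a
finite normally monomial group of exponent $p$ with at most $c$ character
degrees.
\end{theo}

\pr We may assume $c\geq2$. Write the group as $\exp\fr$ and take $\fn$ from
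Proposition \ref{hull}. Its class is at most $2c-1<p$. Put $G=\exp\fn$ and
$G_t=\exp\fn_{t+1}$ for $0\leq t\leq c-1$. By Lemma \ref{inertia}, Proposition
\ref{degrees} applies with $\epsilon=0$, so every degree is one of the $c$
numbers $|G:G_t|$. The proof of that proposition shows that every irreducible
character is induced from a linear character of some $G_t$.\fin

\section{An extension which splits over no plane}

A Lie algebra of class $c$ has derived length at most $\log_2c+1$, so Theorem
\ref{embed} alone does not improve on the classical examples. The gain will
come from $\fp$. In the semidirect product $\fn\rtimes\fp$, however, the
stabilizers in $\fp$ could have any dimension, and this could multiply the
number of degrees by $\dim\fp+1$. We prevent this by replacing $\fp$ with an
extension in which no plane of $\fp$ lifts to a subalgebra.

\para{4.1} Fix $a\geq1$, put $s=2^a-1$ and assume $p>s$. Let $\fp$ be the
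truncation of the positive part $L_1$ of the Witt algebra with basis
$e_1,\ldots,e_s$ and brackets
$$[e_i,e_j]=(j-i)e_{i+j},$$
where $e_n=0$ for $n>s$. By induction, the derived ideal $\fp^{(j)}$ contains
all $e_i$ with $i\geq2^{j+1}-1$. In particular
$$x_j:=e_{2^{j+1}-1}\in\fp^{(j)}\qquad(0\leq j\leq a-1).$$
Grade $U(\fp)$ by $\deg e_i=i$, and let $\mathcal U$ be its quotient by the
ideal of elements of degree greater than $2s$. The product $x_{a-1}\cdots x_1x_0$
has degree $2^{a+1}-2-a\leq2s$. Hence
\begin{equation}\label{long}
x_{a-1}\cdots x_1x_0\neq0\quad\text{in }\mathcal U .
\end{equation}

\para{4.2} Fix $r\geq1$. Let $V$ be the free left $\mathcal U$-module with basis
$f_1,\ldots,f_s,z_1,\ldots,z_r$. The algebra $\fp$ acts nilpotently on $V$ by
left multiplication. Define a map of left modules $\partial:V\to\mathcal U$ by
$$\partial f_l=e_l,\qquad\partial z_i=0 .$$
In $V\rtimes\fp$, with $V$ abelian, the bracket is
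$[(v,x),(w,y)]=(xw-yv,[x,y])$. Consider
$$\fe=\{(v,x)\in V\rtimes\fp:\partial v=x\text{ in }\mathcal U\}.$$
This is a subalgebra, since $\partial(xw-yv)=xy-yx$ for $(v,x),(w,y)\in\fe$. It
contains the $(f_l,e_l)$, so it maps onto $\fp$. It also contains the
$(z_i,0)$.

\begin{lem}\label{plane}
A subalgebra of $\fe$ which meets $V$ trivially has dimension at most one.
\end{lem}

\pr A nilpotent Lie algebra of dimension at least two contains an abelian
plane. Suppose then that $(v,x)$ and $(w,y)$ are commuting elements of $\fe$
with $x$ and $y$ linearly independent. After a change of basis of the plane,
we may assume that the components of lowest degree of $x$ and $y$ are $e_i$ and
$e_j$, with $i\neq j$.

Let $v_l$ and $w_l$ be the coefficients of $f_l$ in $v$ and $w$. Then
$$\sum_lv_le_l=x\qquad\text{and}\qquad xw_l=yv_l\quad\text{for all }l .$$
As $x$ has a non-zero component of degree $i$, some $v_l$ has a lowest
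component $\bar v\neq0$ of degree $h<i$. The algebra $U(\fp)$ has no zero
divisors, and $j+h<2s$. So $yv_l$ is non-zero in $\mathcal U$, with lowest
component $e_j\bar v$. Hence $w_l\neq0$, and its lowest component $\bar w$
satisfies
$$e_i\bar w=e_j\bar v\quad\text{in }U(\fp).$$
Pass to the Poincar\'e--Birkhoff--Witt symbols in the polynomial ring $S(\fp)$.
Since $i\neq j$, the variable $e_i$ divides the symbol of $\bar v$. But this
symbol is non-zero and homogeneous of degree $h<i$, a contradiction.\fin

\section{Groups of derived length $d$}

\para{5.1} Fix $a\geq1$ and $b\geq0$, and put $c=r=2^b$. Take $\fp$, $V$ and
$\fe$ as in section 4. Let $\fr$ be the free nilpotent Lie algebra of class $c$
on the vector space $V$. The action of $\fp$ on $V$ makes $\fr$ a
$\fp$-algebra. Let $\fn\supset\fr$ be given by Proposition \ref{hull}. Then
$\fn/\fn_2=V$, so there is a surjection
$$\pi:\fn\rtimes\fp\longrightarrow V\rtimes\fp$$
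with kernel $\fn_2$. We define
$$\fl=\pi^{-1}(\fe).$$

The algebra $\fn\rtimes\fp$ is nilpotent, because $\fn$ centralizes each
$\fn_i/\fn_{i+1}$ and $\fp$ acts nilpotently. The dimension of $\fr$ depends
only on $a$ and $b$. By Proposition \ref{hull}(3), the dimension of $\fl$, and
hence its class, is bounded in terms of $a$ and $b$, independently of $p$. For
all sufficiently large $p$ we can therefore form $G=\exp\fl$.

\para{5.2} We count the degrees of $G$. Put
$$G_0=\exp(\fl\cap\fn),\qquad G_t=\exp\fn_{t+1}\quad(1\leq t\leq c-1).$$
These are normal subgroups of $G$. The last one is abelian, we have
$G_{t-1}'\leq G_t$, and $|G:G_0|=p^s$.

Let $t\geq1$, and let $\lambda_f$ be a linear character of $G_t$ which is
non-trivial on $G_{t-1}'$. Then $f$ does not vanish on $[\fn_t,\fn_t]$. Let
$\fs_f\subset\fl$ be as in Lemma \ref{inertia}. Divisibility of
$(\fn_{t+1},\fn_t)$ in $\fn$ gives
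$$\fs_f\cap\fn=\fn_{t+1}\subset\fn_2 .$$
So $\pi(\fs_f)$ is isomorphic to $\fs_f/\fn_{t+1}$, and it is a subalgebra of
$\fe$ which meets $V$ trivially. By Lemma \ref{plane}, its dimension is at most
one. Thus Proposition \ref{degrees} applies with $\epsilon=1$, and
$$|\cd(G)|\leq(s+1)+2(c-1)=2^a+2^{b+1}-2 .$$

\para{5.3} We turn to the derived length. The ideal $\fe^{(j)}$ maps onto
$\fp^{(j)}$, so for $j<a$ it contains an element lying over $x_j$. Such an
element acts on $V$ as $x_j$ does. Starting from $z_i\in\fe$, we find by
induction that $\fe^{(a)}$ contains the vectors
$$v_i=x_{a-1}\cdots x_1x_0\,z_i\qquad(1\leq i\leq r).$$
They are linearly independent by (\ref{long}).

The subalgebra $\fl_0=\fl\cap(\fr\rtimes\fp)$ maps onto $\fe$, with kernel
$[\fr,\fr]$. Hence $\fl_0^{(a)}$ contains elements $y_i\in\fr$ with
$y_i\equiv v_i$ modulo $[\fr,\fr]$. Define Lie words by $\delta_0(X)=X$ and
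$$\delta_{k+1}(X_1,\ldots,X_{2^{k+1}})=
[\delta_k(X_1,\ldots,X_{2^k}),\,\delta_k(X_{2^k+1},\ldots,X_{2^{k+1}})].$$
Then $\delta_b(y_1,\ldots,y_r)$ lies in $\fl^{(a+b)}$. Since $\fr$ has class
$c=r$, this element equals $\delta_b(v_1,\ldots,v_r)$. The latter is non-zero
in the free Lie algebra on $V$, because its expansion in the tensor algebra
contains $v_1v_2\cdots v_r$ with coefficient $1$. Its degree is $c$, so it is
non-zero in $\fr$ as well. Combining this with {\bf 5.2}, we have proved

\begin{prop}\label{ab}
Let $a\geq1$ and $b\geq0$. For all sufficiently large primes $p$, there is a
finite group $G$ of exponent $p$ with
$$\dl(G)\geq a+b+1\qquad\text{and}\qquad|\cd(G)|\leq2^a+2^{b+1}-2 .$$
\end{prop}

\para{5.4} Part (b) of Theorem \ref{main} follows. If $d=2a$, take $b=a-1$.
This gives at most $2\cdot2^{d/2}-2$ degrees. If $d=2a+1$, take $b=a$. This
gives at most $3\cdot2^{(d-1)/2}-2$ degrees. Both numbers are less than
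$3\cdot2^{(d-1)/2}$. Finally, replace $G$ by $G/G^{(d)}$, which has derived
length exactly $d$ and no new degrees. For example, there are $p$-groups of
derived length $10$ with at most $62$ character degrees.

The factor $2$ comes from the fact that $\fp$ and $\fr$ contribute additively
both to the derived length and to the number of degrees. We see no way to add
a third stage. The characters trivial on $G_0'$ are controlled only by the
dimension of $\fp$, and that dimension is exponential in the derived length of
$\fp$. It would be interesting to know whether (\ref{log}) holds for $p$-groups
with $C_1=2$.

\end{document}
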